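\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp Chaplygin gas bounds on agegraphic dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that neither agegraphic model of dark energy can obey the generalized Chaplygin equation of state with constant parameters on any time interval, whatever the curvature and the coupling $Q=3b^2H\rho$. We then find a correspondence which does hold with constant parameters. The new agegraphic density lies at all times between the densities of two modified Chaplygin gases, whose exponents $\alpha=0$ and $\alpha=1$ are optimal. This gives the relation $\Omega_m^{2/5}<3(1+w_D)<\Omega_m^{1/3}$ and fixes $H(z)$ in closed form to within $1.2\%$ for $\Omega_{m0}\ge1/4$. We give explicit conditions for these bounds in non-flat universe, and show that the exact scalar potential is an analytic, symmetric, logarithmically convex well. We also extend the density bounds to the interacting flat model.
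\end{abstract}
\maketitle

\section{Introduction\label{Int}}
The acceleration of the cosmic expansion \cite{Rie} is usually attributed to a dark energy whose origin is unknown \cite{Cop}. One line of thought ties its density to an infrared scale suggested by quantum gravity. In the holographic model this scale is the future event horizon \cite{Li}. The agegraphic dark energy (ADE) models start from the Karolyhazy uncertainty relation \cite{Kar} and use a scale fixed by the past alone. It is the age of the universe in the original model \cite{Cai} and the conformal age in the new one \cite{Wei}. The new model has no more parameters than $\Lambda$CDM \cite{Wei2}. It has been fitted to observations by numerical integration \cite{LiMa,LiZ}, and the data generally favor $\Lambda$CDM over it \cite{Sar}.

A second line of thought describes dark energy by a fluid. The generalized Chaplygin gas \cite{Kam} has
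\begin{equation}\label{GCG}
p_D=-\frac{A}{\rho_D^{\alpha}},\qquad A>0,\quad \beta\equiv1+\alpha\neq0,
\end{equation}
where $A$ and $\alpha$ are constants. The original gas has $\alpha=1$, and the excluded value $\alpha=-1$ is a fluid with constant $w_D=p_D/\rho_D$. Adding to the pressure a term linear in $\rho_D$ gives the modified Chaplygin gas \cite{Ben}.

Following the holographic construction of Setare \cite{Set}, Sheykhi \cite{She} proposed a correspondence between the ADE models and the gas (\ref{GCG}) in non-flat universe, with and without interaction. It was later carried over to entropy-corrected and anisotropic models \cite{Ext}. In these works the densities and pressures are equated at each instant, so the Chaplygin parameters come out as functions of time. Any fluid with negative pressure can be rewritten in this way, and it was not determined whether the parameters can be constant. (Myung \cite{Myu} has criticized a related correspondence for Ricci dark energy.) The scalar potential is given there only through the unsolved evolution equation. It has been computed numerically \cite{Zha,Wu,Liu}, and approximated analytically in the matter era \cite{Wu}.

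In this Letter we settle the question of constant parameters and replace the instantaneous matching by inequalities valid over the whole history. In the next section we show that the original model is never a generalized Chaplygin gas. In section \ref{NEW} we show the same for the new model, enclose it between two modified Chaplygin gases, and determine the global form of its potential. Section \ref{Gen} treats the interacting models. We conclude in section \ref{CONC}.

\section{THE ORIGINAL ADE versus the Chaplygin gas\label{ORI}}
Consider an expanding Friedmann-Robertson-Walker universe with dust, $\rho_m\ge0$, and dark energy,
\begin{equation}\label{Fried}
H^2+\frac{k}{a^2}=\frac{\rho}{3m_p^2},\qquad \rho=\rho_m+\rho_D .
\end{equation}
With $\Omega_i=\rho_i/(3m_p^2H^2)$ and $\Omega_k=k/(a^2H^2)$ this reads $\Omega_m+\Omega_D=1+\Omega_k$. A subscript $0$ marks the present epoch, $a_0=1$, and $z=1/a-1$ is the redshift. A prime is a derivative with respect to $x=\ln a$. Both ADE models have
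\begin{equation}\label{ADE}
\rho_D=\frac{3n^2m_p^2}{L^2},\qquad \dot L=a^{-s},
\end{equation}
with a constant $n>0$. The original model has $s=0$ and $L=T$, the age. The new model has $s=1$ and $L=\eta$, the conformal age. We shall work with the dilution rate
\begin{equation}\label{xi}
\xi\equiv-\frac{\rho_D'}{\rho_D}=\frac{2}{a^sHL}=\frac{2\sqrt{\Omega_D}}{na^s}>0 .
\end{equation}
Until section \ref{Gen} the two components are conserved separately, so that $\xi=3(1+w_D)$ and $\rho_m=\rho_{m0}a^{-3}$.

Suppose that Eq. (\ref{GCG}) holds on some time interval. Energy conservation gives
\begin{equation}\label{rhoC}
\rho_D=\left(A+Ba^{-3\beta}\right)^{1/\beta},\qquad
\xi=\frac{3Ba^{-3\beta}}{A+Ba^{-3\beta}},
\end{equation}
where $B>0$ because $\xi>0$. Eliminating $H$ by Eq. (\ref{xi}), we turn the Friedmann equation into
\begin{equation}\label{test}
\rho_D\left(\frac{4}{n^2a^{2s}\xi^2}-1\right)=\frac{\rho_{m0}}{a^3}-\frac{3m_p^2k}{a^2}.
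\end{equation}
With the functions (\ref{rhoC}) both sides are analytic for $a>0$. Hence Eq. (\ref{test}) holds for all $a>0$, and we may test it as $a\to\infty$.

Now set $s=0$. If $\beta>0$, then $\rho_D\to A^{1/\beta}$ and $\xi\to0$. The left side diverges, while the right side tends to zero. If $\beta<0$, the left side is $O(a^{-3})$, which forces $k=0$. Since $a^3\rho_D=(3B/\xi)^{1/\beta}$, Eq. (\ref{test}) then requires $\xi^{-1/\beta}(4n^{-2}\xi^{-2}-1)$ to be constant while $\xi$ varies, which is impossible. Thus \emph{the original ADE does not obey Eq. (\ref{GCG}) on any time interval, for any $n$ and $k$.}

\section{THE NEW ADE between two Chaplygin gases\label{NEW}}
Set $s=1$ in Eq. (\ref{test}) and let $a\to\infty$. If $\beta<0$, the left side behaves as $-B^{1/\beta}a^{-3}$, which would require $k=0$ and $\rho_{m0}<0$. If $\beta>0$, it can tend to zero only when $a\xi\to2/n$, that is, for $\beta=1/3$ and $n=2A/(3B)$. The bracket then equals $(1+B/Aa)^2-1$, so the left side falls off as $1/a$, while the right side is $O(a^{-2})$. Therefore \emph{the new ADE does not obey Eq. (\ref{GCG}) on any time interval either.}

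To see what is true instead, take $\rho_{m0}>0$ and define
\begin{equation}
u=\frac{2}{na},\qquad \rho_*=\frac{n^3\rho_{m0}}{8},\qquad y=\frac{\rho_D}{\rho_*},\qquad
c=-\frac{2\Omega_{k0}}{3n\Omega_{m0}} .
\end{equation}
Then $3m_p^2H^2=\rho_*E$ with $E=y+u^3+3cu^2$, and $\Omega_D=y/E$, $\Omega_m=u^3/E$. Writing derivatives with respect to $u$ as subscripts, we have $\xi=uy_u/y$, and Eq. (\ref{xi}) becomes
\begin{equation}\label{ode}
y_u=\frac{y^{3/2}}{\sqrt{E}} .
\end{equation}
In the rest of this section we assume
\begin{equation}\label{range}
-\frac1{10}\le c\le\frac1{\sqrt3},\qquad\text{that is,}\qquad
-\frac{\sqrt3}{2}\le\frac{\Omega_{k0}}{n\Omega_{m0}}\le\frac{3}{20}.
\end{equation}
For $n\Omega_{m0}\simeq0.75$ this allows $-0.6\lesssim\Omega_{k0}\lesssim0.11$.

As in \cite{Wei,Wei2}, the universe starts from a matter-dominated big bang, so that $\eta\to0$ and $\Omega_D\to0$ as $u\to\infty$. Integrating $(y^{-1/2})_u=-1/(2\sqrt E)$ gives $y/u\to1$. In terms of $\tau=1/u$ and $Y=y/u$, Eq. (\ref{ode}) is
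\begin{equation}
\tau\frac{dY}{d\tau}=Y-\frac{Y^{3/2}}{\sqrt{1+3c\tau+\tau^2Y}} .
\end{equation}
The right side is analytic and vanishes at $(\tau,Y)=(0,1)$, where its $Y$ derivative is $-1/2$. Since this is not a positive integer, the Briot-Bouquet theorem \cite{Hil} gives an analytic solution with $Y(0)=1$. No other solution tends to $1$, because the difference $\Delta$ of two such solutions obeys $\tau\,d\Delta/d\tau=[-1/2+o(1)]\Delta$. Substituting the series, we find
\begin{equation}\label{series}
y=u+c+\frac{1-3c^2}{5u}+O(u^{-2}).
\end{equation}
For $c=1/\sqrt3$ the first term after $u+c$ is $2c/(21u^2)$. For $c=0$ the term after $1/(5u)$ is $-7/(225u^3)$.

We first show that the solution extends to $u=0$ and that
\begin{equation}\label{barrier}
y>v\equiv u+c .
\end{equation}
By the series this holds for large $u$. At the largest $u$ with $y=v$ we would have $y_u\ge1$, whereas Eq. (\ref{ode}) gives there
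\begin{equation}
y_u^2=\frac{v^3}{v^3+(1-3c^2)v+2c^3}.
\end{equation}
Such a contact is therefore impossible wherever $(1-3c^2)v+2c^3>0$. For $c\ge0$ we have $E\ge y$ and $0<(\ln y)_u\le1$. The solution thus reaches $u=0$ with $y>0$, and no contact occurs. For $c<0$ the same argument works on $u\ge1$ and gives $y(1)>0.9$. On $0\le u\le1$ we use $u^3+3cu^2\ge4c^3\ge-0.004$. As long as $y\ge0.3$ this gives $(\ln y)_u<1.01$, and hence $y>0.9e^{-1.01}>0.32$. Consequently
\begin{equation}\label{closed}
y>0.3,\qquad E>0.296\qquad\text{for all }u\ge0\text{ when }c<0 .
\end{equation}
A contact would then have $v>0.3$, which is excluded. This proves (\ref{barrier}). Eq. (\ref{ode}) is regular at $u=0$, so $y$ is analytic there, with $y_u(0)=y(0)>0$.

Next we differentiate Eq. (\ref{ode}) twice, using $E=y^3/y_u^2$:
\begin{align}
\Psi&\equiv\frac{2Ey_{uu}}{y_u}=\frac{3y^2}{y_u}-y_u-3u^2-6cu,\\
\Psi_u&=6(y-v)-\left(1+\frac{3y^2}{y_u^2}\right)y_{uu}.\label{Psiu}
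\end{align}
We have $\Psi(0)=2y(0)>0$, and by (\ref{barrier}) $\Psi_u>0$ at any zero of $\Psi$. So $\Psi$ has no first zero. Since $y_u\to1$ as $u\to\infty$, it follows that
\begin{equation}\label{convex}
y_{uu}>0,\qquad 0<y_u<1 .
\end{equation}
The density is thus a strictly convex function of $1/a$. The open endpoint of the range (\ref{range}) is sharp for this property, because for $c>1/\sqrt3$ Eq. (\ref{series}) gives $y_{uu}<0$ at large $u$.

For a bound in the other direction we introduce
\begin{equation}\label{Theta}
\Theta=\frac{yy_u}{u}=\frac{y_u^2}{\xi}=\frac{\xi^5}{\Omega_m^2},\qquad
\psi=\frac{uy_{uu}}{y_u},\qquad \chi=\frac{\Theta'}{\Theta}=1-\xi-\psi ,
\end{equation}
where we used the identity $y_u=\xi^3/\Omega_m$. With $\epsilon=-\dot H/H^2$ the field equations give
\begin{gather}
2\epsilon=2+\Omega_m-(2-\xi)\Omega_D,\qquad \psi=\tfrac32\xi-\epsilon,\label{eps}\\
\Omega_m'=(2\epsilon-3)\Omega_m,\qquad \Omega_D'=(2\epsilon-\xi)\Omega_D,\qquad
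\xi'=\xi\left(\epsilon-1-\tfrac12\xi\right).\label{dyn}
\end{gather}
Consider an instant at which $\Theta\ge1$ and $\chi=0$. By (\ref{convex}) and (\ref{Theta}), $\delta\equiv1-\xi$ lies in $(0,1)$ and $\Omega_m\le(1-\delta)^{5/2}\le1-\frac52\delta+\frac{15}8\delta^2$. The condition $\chi=0$ means $2\epsilon=5\xi-2$, so that
\begin{equation}
(1+\delta)\Omega_D=\Omega_m-1+5\delta\le\tfrac52\delta+\tfrac{15}8\delta^2 .
\end{equation}
Differentiating $\chi=1+\epsilon-\frac52\xi$ with Eqs. (\ref{eps}) and (\ref{dyn}) and eliminating $\Omega_m$, we find at this instant
\begin{equation}
2\chi'=5\delta(1+3\delta)-(2+5\delta-\delta^2)\Omega_D
\ge\frac{\frac{15}4\delta^2+\frac{45}8\delta^3}{1+\delta}>0 .
\end{equation}
Every critical point of $\Theta(x)$ with $\Theta\ge1$ is therefore a strict minimum. Suppose that $\Theta\ge1$ and $\Theta'\le0$ at some time. Then $\Theta$ was larger just before. Since $\Theta\to1$ at the big bang, it would have an earlier maximum above $1$, which we have just excluded. Hence \emph{$\Theta$ increases strictly from any time at which $\Theta\ge1$.} The series gives $\Theta=1+c/u+\dots$ for $c\ne0$ and $\Theta=1+1/(45u^4)+\dots$ for $c=0$. So $\Theta>1$ at all times in flat and open universes.

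We can now state the correspondence. The modified Chaplygin gas
\begin{equation}\label{MCG}
p=-\frac23\rho-\frac{A}{\rho^{\alpha}},\qquad A=\frac13(1-\xi_0)\rho_{D0}^{1+\alpha},
\end{equation}
has constant parameters, and at the density $\rho_{D0}$ it has the pressure $p_{D0}$. Its density evolves as $\rho_{D0}[1-\xi_0+\xi_0(1+z)^{1+\alpha}]^{1/(1+\alpha)}$. Since $u=u_0(1+z)$, the gas with $\alpha=0$ is the tangent to $y(u)$ at $u_0$, and by (\ref{convex}) it lies below $y$. If $\Theta_0\ge1$, then $\Theta<\Theta_0$ in the past and $\Theta>\Theta_0$ in the future. Integrating $(y^2)_u=2u\Theta$ then gives $y^2<y_0^2+\Theta_0(u^2-u_0^2)$, which is the gas with $\alpha=1$. If $\Theta_0<1$, this inequality fails as $u\to\infty$. We thus arrive at our main result: for all $z>-1$, $z\ne0$,
\begin{equation}\label{main}
\boxed{\;1+\xi_0z<\frac{\rho_D(z)}{\rho_{D0}}<\sqrt{1+\xi_0z(2+z)}\;},\qquad
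\xi_0=3(1+w_{D0})=\frac{2\sqrt{\Omega_{D0}}}{n}.
\end{equation}
\emph{In the range (\ref{range}) the lower bound always holds. The upper bound always holds for $k\le0$, and for $k>0$ it holds if and only if $\xi_0^5\ge\Omega_{m0}^2$.}

The two exponents are optimal. The gas (\ref{MCG}) agrees with the agegraphic density to second order in $z$ when $\alpha$ equals the present value of
\begin{equation}
\alpha_{\rm eff}=\frac{\psi}{1-\xi}.
\end{equation}
A lower bound near $z=0$ therefore needs $\alpha\le\alpha_{\rm eff}$, and an upper bound needs $\alpha\ge\alpha_{\rm eff}$. In the flat universe $\alpha_{\rm eff}\to1$ at early times by Eq. (\ref{series}), and $\alpha_{\rm eff}\to0$ as $u\to0$. No narrower pair of exponents works for every choice of the present epoch.

For $k\le0$, the inequalities $y_u<1<\Theta$ say that at every epoch
\begin{equation}\label{wbound}
\boxed{\;\Omega_m^{2/5}<3(1+w_D)<\Omega_m^{1/3}\;}.
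\end{equation}
The right inequality also holds for $k>0$. These exponents are optimal too, since in the flat case $\ln\xi/\ln\Omega_m$ tends to $2/5$ at early times and to $1/3$ at late times. Eq. (\ref{wbound}) sharpens the known range $-1\le w_D\le-2/3$ \cite{Wei,Wu}. It also bounds the relation between $n$ and $\Omega_{m0}$, which is usually found numerically:
\begin{equation}
2\Omega_{D0}^{1/2}\Omega_{m0}^{-1/3}<n<2\Omega_{D0}^{1/2}\Omega_{m0}^{-2/5}.
\end{equation}
For a flat universe with $\Omega_{m0}=0.265$ this gives $2.66<n<2.92$, in agreement with the numerical value $n=2.886$ \cite{LiMa,LiZ}.

The enclosure (\ref{main}) is narrow. Let $H_-$ and $H_+$ be the Hubble rates computed from its two sides, and take $k\le0$ and $\Omega_{m0}\ge1/4$. Then $\Omega_{m0}\ge\Omega_{D0}/3$, and $\xi_0>1/2$ by (\ref{wbound}). The two sides of (\ref{main}) differ by at most $\xi_0(1-\xi_0)z^2/[2(1+\xi_0z)]$. For $z\ge0$ we obtain
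\begin{equation}
\frac{H_+^2-H_-^2}{H_-^2}\le
\frac{z^2/8}{(1+\frac z2)\left[\frac13(1+z)^3+1+\frac z2\right]}
=\frac{z^2/8}{\frac43+\frac{13}6z+\frac74z^2+\frac56z^3+\frac16z^4}<\frac1{43}.
\end{equation}
In the last step we used $\frac43+\frac16z^4\ge\frac{2\sqrt2}3z^2$ and $\frac{13}6z+\frac56z^3\ge\frac{\sqrt{65}}3z^2$. \emph{Either gas therefore reproduces $H(z)$ to better than $1.2\%$ at every $z\ge0$.}

We turn to the scalar field, again in the whole range (\ref{range}). The identifications $\dot\phi^2=\rho_D+p_D$ and $2V=\rho_D-p_D$ of \cite{She,Wu} give, with $\phi=0$ at the big bang,
\begin{equation}\label{Vphi}
V=\rho_*\left(y-\frac{uy_u}{6}\right),\qquad
\phi=m_p\int_u^\infty\Omega_D^{3/4}\frac{du}{\sqrt u}.
\end{equation}
At early times $\phi$ and $\tau V$ are analytic in $\tau$, with $\phi\simeq m_p\tau$. So $V$ has a simple pole, $V\simeq5\rho_*m_p/(6\phi)$, which is the leading term found in \cite{Wu}. The integral also converges at $u=0$, to a value $\phi_*$. Put $u=\theta^2$ and let $\theta$ take both signs. Then
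\begin{equation}
\phi_*-\phi=2m_p\int_0^\theta\Omega_D^{3/4}\,d\theta
\end{equation}
is an odd analytic function of $\theta$ with positive derivative, and $V$ is even and analytic in $\theta$. Hence $V(\phi)$ has a unique analytic continuation to $0<\phi<2\phi_*$, and it satisfies $V(2\phi_*-\phi)=V(\phi)$. Using $y_u(0)=y(0)$ and $\Omega_D=1$ at $u=0$, we get
\begin{equation}\label{mass}
V=3m_p^2H_*^2\left[1+\frac{5(\phi-\phi_*)^2}{24m_p^2}+\dots\right],\qquad
\frac{d^2V}{d\phi^2}(\phi_*)=\frac54H_*^2,
\end{equation}
where $H_*$ is the final Hubble rate.

To find the shape of $V$ between the pole and $\phi_*$, consider its slope
\begin{equation}
\lambda\equiv-\frac{m_p}{V}\frac{dV}{d\phi}=\sqrt{\frac{\xi}{\Omega_D}}\;\frac{5-\psi}{6-\xi}.
\end{equation}
Eqs. (\ref{Psiu}), (\ref{eps}) and (\ref{dyn}) give
\begin{align}
-\frac{\lambda'}{\lambda}&=\frac{1+\xi-\psi}{2}+\frac{\psi'}{5-\psi}+\frac{\xi(1+\psi-\xi)}{6-\xi},\label{lam}\\
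\psi'&=\psi\left(\frac{9+\Omega_D}{2}\,\xi-2\psi-1\right)-3\xi^2\left(1-\frac vy\right).\label{psip}
\end{align}
By convexity $y(1-\xi)=y-uy_u$ decreases to $c$ as $u\to\infty$, and by (\ref{closed}) $c/y>-1/3$. Hence $\xi<4/3$. Also $u/y=\xi/y_u>\xi$, so $1-v/y<4/3-\xi$. Furthermore
\begin{equation}
\xi-\psi=\frac{u^2[(3-\xi)u+3c(2-\xi)]}{2E}>-0.02 .
\end{equation}
Indeed, the numerator is positive for $c\ge0$. For $c<0$ it is at least $u^2(\frac53u-\frac35)>-0.0116$, and (\ref{closed}) applies. Thus $0<\psi<1.36$ and $\lambda>0$. Eq. (\ref{psip}) now yields
\begin{equation}
\psi'>\psi(2.5\psi-1.09)-3\xi^2\left(\tfrac43-\xi\right)>-0.12-1.06 .
\end{equation}
The three terms in Eq. (\ref{lam}) exceed $0.49$, $-0.33$ and $-0.10$ respectively, so $\lambda'<0$. Together with the symmetry and Eq. (\ref{mass}), this shows that \emph{the exact potential is a symmetric analytic well with simple poles at $0$ and $2\phi_*$, and $d^2\ln V/d\phi^2>0$ throughout.} In particular, the tracker inequality $\Gamma\equiv VV_{\phi\phi}/V_\phi^2>1$ of \cite{Ste} holds along the entire evolution. The failure of this inequality reported in \cite{Wu} was inferred from an approximate potential, and it does not occur for the exact one.

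In the flat universe $\Omega_D'=(3-\xi)\Omega_m\Omega_D$, so $\Omega_D$ increases from $0$ to $1$. Integrating Eq. (\ref{Vphi}) by parts and using $u=\xi/\sqrt{\Omega_D}$, we find $\phi_*=\frac32m_p\int_0^1\sqrt{\xi/\Omega_D}\,d\Omega_D$. Eq. (\ref{wbound}) then bounds the total excursion of the field, for every $n$, by Euler beta functions:
\begin{equation}\label{exc}
2.68<\tfrac32\,\mathcal B\left(\tfrac12,\tfrac65\right)<\frac{\phi_*}{m_p}<\tfrac32\,\mathcal B\left(\tfrac12,\tfrac76\right)<2.74 .
\end{equation}
The part of this excursion that lies in our past was studied numerically in \cite{Liu}.

\section{Interacting ADE and the generalized Chaplygin gas\label{Gen}}
We now let the components exchange energy as in \cite{She},
\begin{equation}
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_D+3H(\rho_D+p_D)=-Q,\qquad Q=3b^2H\rho,
\end{equation}
with $b^2>0$ and arbitrary $k$. The density law (\ref{rhoC}) presupposes $Q=0$, so we impose only the equation of state (\ref{GCG}), on some time interval. Define
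\begin{equation}
\zeta=\ln L,\qquad D=\frac{d}{d\zeta},\qquad r=\frac{\rho}{\rho_D},\qquad f=-w_D .
\end{equation}
Eq. (\ref{GCG}) says that $f$ is a positive multiple of $e^{2\beta\zeta}$. The balance equations for $\rho_D$ and $\rho$ become
\begin{align}
b^2r&=f-1+\frac\xi3,\label{I1}\\
\xi\,Dr&=2r\xi-6(r-f),\label{I2}
\end{align}
and the acceleration equation becomes
\begin{align}
D\xi&=2-\xi+\frac{n^2\xi^2}{4}(r-3f)&&(s=0),\label{I3}\\
D\xi&=-\xi+\left(1+\frac{k\eta^2\xi^2}{4}\right)\left(1-\frac{3f}{r}\right)&&(s=1).\label{I4}
\end{align}
By Eq. (\ref{I1}), $r$ is linear in $\xi$ and $b^2Dr=2\beta f+D\xi/3$. Inserting this and Eq. (\ref{I3}) or (\ref{I4}) into $b^2$ times Eq. (\ref{I2}), we obtain a polynomial equation for $\xi$.

For the original model it is a quartic with leading coefficient $n^2/(36b^2)$, and its other coefficients are polynomials in $f$. So $\xi$ is an algebraic function of $f$, whose Puiseux expansion at $f=0$ has no negative powers. The equations persist under analytic continuation, and $D=2\beta f\,d/df$, so $D\xi=Dr=0$ at $f=0$. There Eqs. (\ref{I1}) and (\ref{I2}) give $3b^2r=\xi-3$ and $r(\xi-3)=0$, whence $r=0$ and $\xi=3$. Eq. (\ref{I3}) then reads $0=-1$, a contradiction.

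For the new model we multiply the equation by $r$. The result is a quartic with leading coefficient $k\eta^2/(36b^2)$ if $k\neq0$, and a cubic with leading coefficient $-1/(3b^2)$ if $k=0$. In either case $\xi$ solves a monic equation whose coefficients are finite sums of exponentials of $\zeta$. It can therefore be continued over the complex $\zeta$ plane, with finite values, with at worst isolated algebraic branch points, and with $|\xi|\le Ce^{C|\zeta|}$. Put $U=1/a$. The following relations persist under the continuation:
\begin{gather}
H=-\frac{dU}{d\eta}=\frac{2U}{\xi\eta},\qquad
H^2=\frac{n^2r}{\eta^2(1+k\eta^2\xi^2/4)},\label{I5}\\
3\left(\frac{dU}{d\eta}\right)^2-2U\frac{d^2U}{d\eta^2}+kU^2=\frac{3n^2f}{\eta^2}.\label{I6}
\end{gather}
The last one is the second Friedmann equation.

We claim that near every point $\zeta_1$, on every branch, $\xi$ is holomorphic and $H^2$ is finite and nonzero. We use the fact that a solution of an analytic differential equation which tends to a regular point of that equation is holomorphic there \cite{Hil}. If $\xi(\zeta_1)\ne0$, then $D\ln U=-2/\xi$ is bounded, so $U$ and $H$ have finite nonzero limits. Eq. (\ref{I6}) is regular at such a point, and the claim follows. If $\xi(\zeta_1)=0$, Eq. (\ref{I5}) shows that $H$ is bounded and $U\to0$. The Puiseux series of $U$ in $\eta-\eta_1$ then starts with an exponent of at least $1$, so $U\,d^2U/d\eta^2\to0$. Eq. (\ref{I6}) gives $H^2\to n^2f/\eta^2\neq0$, that is, $r=f\ne0$ at $\zeta_1$. Eq. (\ref{I4}) is then regular, and the claim follows again.

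Thus $\xi$ is an entire function of $\zeta$ of order at most one, and $H^2$ is an entire function without zeros. By Eq. (\ref{I5}), $H^2$ is a quotient of entire functions of order at most one, so its own order is at most one. By Hadamard's factorization theorem such a function is the exponential of a linear function \cite{Lev}. Hence
\begin{equation}
H=h\eta^{q-1},\qquad U=U_1-\frac{h\eta^q}{q}\quad(\text{or }U=U_1-h\ln\eta\text{ if }q=0),
\end{equation}
with real constants $h>0$, $q$ and $U_1$. Eqs. (\ref{I1}) and (\ref{I6}) give two expressions for the pure power $f$, valid for all $\eta>0$:
\begin{align}
f&=1+\frac{b^2\eta^2}{n^2}\left(H^2+kU^2\right)-\frac{2U}{3\eta H},\label{fa}\\
f&=\frac{\eta^2}{3n^2}\left(3H^2+2U\frac{dH}{d\eta}+kU^2\right).\label{fb}
\end{align}
Let $\eta\to0$. If $q=0$, Eq. (\ref{fa}) diverges logarithmically, which a power cannot do. If $q>0$, Eq. (\ref{fb}) tends to zero, while Eq. (\ref{fa}) diverges or tends to $1+2/(3q)$. If $q<0$, the leading term of Eq. (\ref{fa}) is $b^2h^2\eta^{2q}/n^2$, and this must be all of $f$. Comparison with Eq. (\ref{fb}) gives $(q+2)/q=3b^2$, so $q<-2$. But then the remaining terms of Eq. (\ref{fa}) do not cancel, since they diverge for $k\ne0$ and tend to $1+2/(3q)>0$ for $k=0$.

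Combining this with sections \ref{ORI} and \ref{NEW}, we conclude that \emph{for all $n>0$, all $k$ and all $b^2\ge0$, no expanding solution of either ADE model obeys Eq. (\ref{GCG}) on any time interval.}

The bounds (\ref{main}), on the other hand, survive the interaction in a flat universe. Put $\mu=1-3b^2$. In the matter era $H^2\propto a^{-2-\mu}$, so the conformal age is finite exactly when $\mu>0$, and then $\eta\propto a^{\mu/2}$ and $\xi\to\mu$. We therefore take $0\le b^2<1/3$. With $\delta=\mu-\xi$ and $W=(3-\xi)\Omega_D$ we have $2\epsilon=2+\mu-W$, and the new model obeys
\begin{equation}
\Omega_D'=\Omega_D(2+\delta-W),\qquad \xi'=-\frac\xi2(W-\delta).
\end{equation}
The point $(\Omega_D,\xi)=(0,\mu)$ is a saddle with eigenvalues $2$ and $-\mu/2$. The matter-dominated solution is the branch of its unstable manifold with $\Omega_D>0$, along which $W/\delta\to1+4/\mu$ as $x\to-\infty$. Define $\nu=\mu(W-\delta)/(2\delta)$, so that $\nu\to2$ at the big bang. The system becomes
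\begin{equation}\label{nu}
\delta'=\frac{\nu}{\mu}\,\delta(\mu-\delta),\qquad
\nu'=\left(\nu+\frac\mu2\right)(2-\nu J),\qquad
J=1+\frac\delta\mu-\frac{\delta(\mu-\delta)}{\mu(3-\mu+\delta)} .
\end{equation}
On $0\le\delta\le\mu$ the function $J$ increases from $1$ to $2$, because $\mu\,dJ/d\delta\ge1-\mu/(3-\mu)>0$. The solution stays in the region $\nu>0$, $0<\delta<\mu$, and there $\delta'>0$. The quantity $Z=\nu J-2$ tends to zero as $x\to-\infty$ and satisfies
\begin{equation}
Z'+\left(\nu+\frac\mu2\right)JZ=\nu\frac{dJ}{d\delta}\,\delta'>0 .
\end{equation}
An integrating factor shows that $Z>0$. Hence $\nu'<0$ and $\nu>2/J>1$, and the solution exists for all $x$. Eq. (\ref{nu}) then gives $\delta\to\mu$ and $\nu\to1$ as $x\to\infty$. So \emph{$\nu$ decreases strictly from $2$ to $1$.}

With $\omega=\xi/\mu$, the first of Eqs. (\ref{nu}) and the definition of $\xi$ read
\begin{equation}\label{logit}
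\left(\ln\frac{\omega}{1-\omega}\right)'=-\nu,\qquad (\ln\rho_D)'=-\mu\omega .
\end{equation}
For a constant $\nu$ they would give $\rho_D/\rho_{D0}=G_\nu(z)\equiv[1-\omega_0+\omega_0(1+z)^\nu]^{\mu/\nu}$. This is the density of a modified Chaplygin gas with pressure $-(\frac23+b^2)\rho_D-A\rho_D^{-\alpha}$ and $1+\alpha=\nu/\mu$, which here stands for the effective pressure $p_D+Q/(3H)$. Integrating Eqs. (\ref{logit}) from the present epoch, we see that a larger function $\nu(x)$ gives a larger density, both in the past and in the future. Therefore, for every $0\le b^2<1/3$,
\begin{equation}\label{mainI}
G_{\nu_0}(z)<\frac{\rho_D}{\rho_{D0}}<G_2(z)\quad(z>0),\qquad
G_1(z)<\frac{\rho_D}{\rho_{D0}}<G_{\nu_0}(z)\quad(-1<z<0).
\end{equation}
In particular $G_1<\rho_D/\rho_{D0}<G_2$ for all $z\neq0$. These two exponents are optimal because $\nu$ takes every value between them. For $b=0$ we have $\nu=1+\alpha_{\rm eff}$, so Eq. (\ref{mainI}) also sharpens (\ref{main}) in the flat case.

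The scalar field picture does not survive the interaction. The identification of \cite{She} gives $\phi'^2=m_p^2(\xi\Omega_D-3b^2)$, which tends to $-3b^2m_p^2$ at both ends of this solution. For $b^2>0$ that field is therefore not real at early or late times, in line with the phantom crossings found numerically in \cite{Wu}.

\section{Conclusions\label{CONC}}
We have shown that the agegraphic Chaplygin gas of \cite{She} cannot be realized with constant parameters, for either choice of the age, any curvature and any coupling $b^2\ge0$. The new ADE nevertheless has a precise relation to Chaplygin gases with constant parameters. Its density is enclosed for all time by two modified gases with the optimal exponents $\alpha=0$ and $\alpha=1$. This yields closed-form bounds on $w_D$, $n$ and $H(z)$. The exact scalar potential is a symmetric, logarithmically convex well with squared mass $5H_*^2/4$ at its minimum, and in the flat case the field travels between $2.68m_p$ and $2.74m_p$ in total. The density bounds extend to the flat interacting model for every coupling that gives a finite conformal age in the matter era.

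As in \cite{She}, we have considered only the homogeneous background and have neglected radiation. The limit $\Omega_{k0}\le3n\Omega_{m0}/20$ for closed universes is sufficient, but we do not claim that it is the best possible. Bounds that include curvature and interaction together remain open.

\end{document}
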